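# Sharp thresholds and optimal query complexity for reconstructing ultrametric trees from noisy triplets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arunachaleswaran, De and Kannan showed that an ultrametric tree on $n$ leaves can be recovered from all $\binom n3$ noisy triplet experiments if every edge has length at least a large constant times $\sqrt{\log n/n}$. Their lower bound has order $1/\sqrt n$. We determine the threshold exactly, including its leading constant, and attain it with a parameter-free linkage algorithm. The same algorithm recovers every edge longer than about twice the threshold, however short the other edges are. A penalized variant allows edges as short as order $n^{-3/2}\sqrt{\log n}$ between large clades. We also determine the number of adaptive experiments needed, which is $O(n^2)$, and the optimal rate for estimating edge lengths.

## 1. Model and previous results

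Let $T$ be a rooted binary tree with leaf set $L$, where $|L|=n\ge4$. Edge lengths are positive, and every root-to-leaf path has length 1. Write $h_u$ for the height of node $u$, and $h(u,x)$ for the height of the lowest common ancestor of $u$ and $x$. The *clade* $L_u$ is the set of leaves below $u$, and $O_u=L\setminus L_u$.

A node is *inner* if it is neither a leaf nor the root. For an inner node $u$ with child clades $A,B$, let $w_u$ be the length of the edge above $u$, and put
$$M_u=|A|\,|B|\,|O_u|\ \ge\ n-2 .$$
Let $w(T)$ be the minimum of $w_u$ over inner nodes.

Suppose the closest pair in a triple of leaves meets at height $s$, and the third leaf joins at height $t>s$. The experiment on this triple returns the closest pair with probability $p(s,t)=\frac13+g(s,t)$. It returns each other pair with probability $\frac13-\frac12g(s,t)$. Different triples are independent, and repeating an experiment gives the same answer.

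The **general model** of [1] assumes that $p>1/3$ and that the derivative of $p$ in the smaller distance $2s$ is at most $-\varepsilon$. Put $\lambda=2\varepsilon$ and define $g(t,t)=0$. These assumptions imply
$$g(s,t)-g(s',t)\ge\lambda(s'-s)\qquad(0<s\le s'\le t\le1).\tag{1}$$
In particular $g(s,t)\ge\lambda(t-s)$, so $\lambda\le2/3$. No monotonicity or regularity in $t$ is used in our topology results.

The **homogeneous model** of [1] is $p(s,t)=t/(2t+s)$. It satisfies (1) with $\lambda=1/9$.

To our knowledge, the best previous results for these models are those of Arunachaleswaran, De and Kannan [1]:

* In the general model, the topology can be recovered efficiently from the $\binom n3$ experiments if all edges have length at least $\tau\sqrt{\log n/n}$, for a large constant $\tau$. This is their main theorem.
* Recovery is impossible if edges may have length $1/(100\sqrt n)$.
* In the homogeneous model, edge lengths can be estimated within $O(\log n/\sqrt n)$ if all edges have length at least $\tau\log n/\sqrt n$.

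Related results use noise that does not depend on distances. They include exact recovery with $O(n\log n)$ queries [2, 3] and approximate recovery from $O(n)$ random quartets [4].

## 2. New results

Logarithms are natural. In asymptotic statements, $\lambda$ and $\delta$ are fixed and $n\to\infty$.

Define
$$X_{ab|x}=\mathbf 1[\text{the experiment on }\{a,b,x\}\text{ returns }ab]-\tfrac13 .$$
For disjoint nonempty $A,B\subseteq L$, let $R=L\setminus(A\cup B)$ and
$$F(A,B)=\frac1{|A||B|}\sum_{a\in A,\ b\in B,\ x\in R}X_{ab|x},\qquad r(A,B)=\sqrt{\frac{\Lambda|R|}{|A||B|}} .$$

**Algorithm Link($\Lambda$).** Start with singleton clusters. Repeatedly merge a pair of clusters maximizing $F(A,B)-r(A,B)$. Output the tree of merges.

The algorithm does not use the noise function, and Link(0) has no parameters. It runs in $O(n^3)$ time: store the sums of $X$ over triples of clusters, and update $O(n^2)$ of them at each merge.

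**Theorem 1 (sharp threshold).** Fix $\delta\in(0,1)$. Put
$$w^*=\frac1\lambda\sqrt{\frac{\log n}n}\ \text{ in the general model},\qquad w^*=\sqrt{\frac{72\log n}n}\ \text{ in the homogeneous model}.$$

(a) If $w(T)\ge(1+\delta)w^*$, then Link(0) recovers the topology with probability $1-o(1)$.

(b) There is a distribution on trees with all edges of length at least $(1-\delta)w^*$ on which every algorithm succeeds with probability $o(1)$. In the general model, this holds for every $\lambda\in(0,2/3]$ and a suitable noise function known to the algorithm.

In Theorems 2, 3 and 5, let $\zeta\in(0,1)$ and $\Lambda=\log(5n/\zeta)$. Theorems 2–4 concern the general model.

**Theorem 2 (no minimum edge length).** For every tree, with probability at least $1-\zeta$, the output of Link(0) contains every clade $L_u$ with
$$w_u\ge\frac2\lambda\sqrt{\frac{\Lambda}{n-3}} .$$

**Theorem 3 (polynomially shorter edges).**

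(a) Link($\Lambda$) recovers the topology with probability at least $1-\zeta$ if every inner node satisfies
$$w_u>\frac2\lambda\sqrt{\frac{\Lambda}{M_u}} .$$

(b) Let $n$ be large, and let $M$ be the product of any three positive integers with sum $n$. There are a noise function and two trees such that no algorithm succeeds on both with probability at least $3/4$. Each tree has a node $u$ with $M_u=M$ and $w_u=1/(5\lambda\sqrt M)$, and all its other edges have length $\Omega(1/\log n)$.

Theorems 2 and 3(a) each imply the main theorem of [1]. Near the root of a balanced tree, $M_u=\Theta(n^3)$, so Theorem 3 permits edges shorter by a factor of order $n$.

**Theorem 4 (number of experiments).**

(a) There is an absolute constant $C_0$ with the following property. Given $\Delta$ with $\lambda w(T)\ge\Delta\ge C_0\sqrt{\log n/n}$, a polynomial-time adaptive algorithm recovers the topology with probability at least $1-2/n$. Its expected number of experiments is $O(n\log n/\Delta^2)$, which is $O(n^2)$.

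(b) Let $w\le1/(4\lceil\log_2n\rceil+4)$. Any algorithm that succeeds with probability at least $1/2$ whenever all edges have length at least $w$ needs $\Omega(n\log n/(\lambda w)^2)$ expected experiments on some instance. This also holds in the homogeneous model.

**Theorem 5 (edge lengths).** In the homogeneous model, given the topology, one can efficiently estimate all heights within $18\sqrt{\Lambda/(n-1)}$ with probability at least $1-\zeta$. No lower bound on edge lengths is needed. The rate $\sqrt{\log n/n}$ is optimal.

Section 8 extends the upper bound of Theorem 5 to known noise functions satisfying a Lipschitz condition. This gives a sufficient condition for a question left open in [1].

Two gaps remain. The constant in Theorem 2 is shown to be optimal only within a factor of 2. For large clades, the two parts of Theorem 3 differ by a factor of order $\sqrt{\log n}$.

**Sources of ideas.** Merging siblings by scores from outside leaves, the three-leaf lower-bound gadget, and anchoring heights to heavy ancestors come from [1]. On singletons, $3F$ is the additive similarity of Perrot, Esser and Ghoshdastidar [5]. Mandal, Perrot and Ghoshdastidar [6] run average linkage on it and note that it sums to zero. Our linkage differs by discarding reference leaves inside the two clusters being compared. Guarantees of the form of Theorem 2 were developed for sequence data in [7, 8]. Insertion by noisy search follows [2, 3], and the multiplicative-weights search follows [9].

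## 3. Properties of the score

Let $\mu(A,B)=\mathbb EF(A,B)$. For fixed $A,B$ with $R\neq\emptyset$, Hoeffding's inequality gives
$$\Pr\big[|F(A,B)-\mu(A,B)|>y\big]\le2\exp\big(-2y^2|A||B|/|R|\big).\tag{2}$$
For a non-leaf node $u$, define the potential
$$\Phi(u)=\sum_{x\in O_u}g\big(h_u,h(u,x)\big).$$

**Lemma 1.** Let $z$ be an inner node.

(a) If $v$ is a proper ancestor of $z$, then $\Phi(v)\le\Phi(z)-\lambda w_z|O_z|$.

(b) If $A,B$ partition $L_z$, then $\mu(A,B)\ge\Phi(z)$, with equality for the two child clades.

(c) Let $A\subseteq L_z$ and $B\subseteq O_z$ be nonempty. Put $H=\min_{b\in B}h(z,b)-h_z$, so that $H\ge w_z$. Then
$$\mu(A,B)\le\Phi(z)-\tfrac\lambda2(H+w_z)|O_z|-\tfrac\lambda2H\,|L_z\setminus A| .$$

*Proof.* (a) If $v$ is the parent of $z$, then $\Phi(v)=\sum_{x\in O_z}g(h_v,h(z,x))$, because $g(t,t)=0$. Apply (1) to each term. In particular $\Phi$ decreases towards the root, which covers higher ancestors.

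(b) For $x\in O_z$ we have $\mathbb EX_{ab|x}=g(h(a,b),h(z,x))$. Also $h(a,b)\le h_z$, with equality for the child clades.

(c) Fix $a\in A$ and $b\in B$. Put $s=h_z$ and $s'=h(a,b)\ge s+H$. For $x\notin A$, put $t=h(a,x)$. Let $e_x=0$ if $x\in B$, and $e_x=\mathbb EX_{ab|x}$ otherwise.

For $x\in O_z$ we have $t\ge s+w_z$, and there are three cases.

* If $x\in B$, then $t\ge s+H$, so $g(s,t)-e_x\ge\lambda H$.
* If $x\notin B$ and $t\ge s'$, then $e_x\le g(s',t)$, so $g(s,t)-e_x\ge\lambda H$.
* If $x\notin B$ and $t<s'$, then $e_x=-\frac12g(t,s')$, so $g(s,t)-e_x\ge\lambda(t-s)+\frac\lambda2(s'-t)$.

Each of these bounds is at least $\frac\lambda2(H+w_z)$. For $x\in L_z\setminus A$ we have $t\le s$, so $e_x=-\frac12g(t,s')\le-\frac\lambda2H$. Sum over $x$ and average over $a,b$. ∎

The clusters depend on the data and need not be clades. We therefore control all possible clusters at once. For $\eta>0$, let $\mathcal E_\eta$ be the event that
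$$|F(A,B)-\mu(A,B)|\le\eta|R|$$
for every partition $(A,B,R)$ of $L$ into nonempty sets.

**Lemma 2.** With $\theta=ne^{-(n-3)\eta^2}$, the event $\mathcal E_\eta$ fails with probability at most $12\sum_{q\ge2}\theta^q$.

*Proof.* Let the part sizes be $i\le j\le k$, and put $q=i+j$. We claim that $2ijk\ge q(n-3)$.

* If $i=1$, the difference between the two sides is $(j-1)(k-j)+2$.
* If $i=2$, then $ij\ge q$ and $2k\ge n-2$.
* If $i\ge3$, then $2ij\ge3q$ and $3k\ge n$.

By (2), the partition violates the bound with probability at most $2e^{-q(n-3)\eta^2}$. There are at most $3\binom nq2^q\le6n^q$ ordered partitions with a given $q$. ∎

**Lemma 3.** Assume $\mathcal E_\eta$, and let $z$ be inner. Suppose that at some stage of Link(0), $L_z$ is a union of at least two clusters, and the next merge joins $A\subset L_z$ to $B\subseteq O_z$. Then, with $H$ as in Lemma 1(c),
$$\lambda(H+w_z)<4\eta .$$

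*Proof.* Let $A_1,\dots,A_k$ be the clusters in $L_z$. We have the identity
$$X_{ab|x}+X_{ax|b}+X_{bx|a}=0 .$$
Hence triples meeting three different $A_i$ cancel in the left-hand sum below, and only references $x\in O_z$ remain:
$$\sum_{i<j}|A_i||A_j|\,F(A_i,A_j)=\frac12\sum_i|A_i|\,|L_z\setminus A_i|\;F(A_i,L_z\setminus A_i).$$
The coefficients on the two sides have the same total. By Lemma 1(b) and $\mathcal E_\eta$, every score on the right is at least $\Phi(z)-\eta|O_z|$. So some $F(A_i,A_j)$ is at least this large.

Suppose $\lambda(H+w_z)\ge4\eta$. Then also $\lambda H\ge2\eta$. By Lemma 1(c) and $\mathcal E_\eta$,
$$F(A,B)\le\Phi(z)-2\eta|O_z|-\eta|L_z\setminus A|+\eta\big(|O_z|-|B|+|L_z\setminus A|\big)<\Phi(z)-\eta|O_z| .$$
So $(A,B)$ would not have been merged. ∎

## 4. Proofs of Theorems 2 and 3(a)

**Theorem 2.** Take $\eta=\sqrt{\Lambda/(n-3)}$. Then $\theta=\zeta/5$, and $\mathcal E_\eta$ fails with probability at most $15\theta^2\le\zeta$.

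Assume $\mathcal E_\eta$, and let $\lambda w_u\ge2\eta$. Since $H\ge w_u$, Lemma 3 forbids any merge between $L_u$ and $O_u$ while $L_u$ is a union of at least two clusters. Therefore $L_u$ eventually becomes a cluster. ∎

We will use the following observation twice. Suppose all current clusters are clades, and two of them, $A$ and $B$, are not siblings. After possibly swapping their names, the parent $z$ of $A$ lies strictly below their lowest common ancestor. Then $z$ is inner, $B\subseteq O_z$, and $L_z$ is a union of at least two clusters. Moreover, any clade that is a union of at least two clusters contains two clusters that are siblings.

**Theorem 3(a).** There are fewer than $2n^2$ unordered pairs of disjoint clades. By (2), all of them satisfy $|F-\mu|\le r$, except with probability at most $4n^2e^{-2\Lambda}\le\zeta$. Assume that they do.

Suppose inductively that all current clusters are clades. Take nonsibling clusters $A,B$, with $z$ as above. Choose sibling clusters $C,D\subset L_z$, and let $u$ be their parent. Then
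$$\mu(A,B)\le\Phi(u)-\lambda w_u|O_u| .$$
For $u=z$, this follows from Lemma 1(c). Otherwise it follows from $\mu(A,B)\le\Phi(z)$ and Lemma 1(a).

The hypothesis on $w_u$ says exactly that $\lambda w_u|O_u|>2r(C,D)$. Hence
$$F(C,D)-r(C,D)\ge\Phi(u)-2r(C,D)>\mu(A,B)\ge F(A,B)-r(A,B).$$
So only siblings are ever merged. ∎

## 5. Proof of Theorem 1(a)

Put $w=(1+\delta)w^*$ and $\Delta=\lambda w$. Let $\nu=1$ in the general model and $\nu=9/8$ in the homogeneous model. In both cases,
$$\nu n\Delta^2=(1+\delta)^2\log n .\tag{3}$$

### Step 1: reduction to $O(n)$ comparisons

By Lemma 2, $\mathcal E_{2\Delta}$ holds with probability $1-o(1)$. By (2), except with probability at most $2ne^{-2(n-2)\Delta^2}=o(1)$, every inner node $u$ with child clades $C,C'$ satisfies
$$F(C,C')\ge\Phi(u)-\Delta|O_u| .\tag{4}$$
Assume both events.

Suppose the first incorrect merge is $(A,B)$. Let $v$ be their lowest common ancestor, and let $z\ne v$ be the parent of $A$, as in Section 4. Lemma 3 gives $h_v-h_z+w_z<8w$, so $z$ is at most 6 edges below $v$. The same argument applies to the parent of $B$, unless that parent is $v$. Thus $A$ and $B$ are both at most 7 edges below $v$. For each inner node $z$, this leaves a fixed list of $O(1)$ possible pairs $(A,B)$.

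Let $D=L_z\setminus A$. If $D$ is a current cluster, then
$$Z_1:=F(A,D)-F(A,B)\le0 .$$
Otherwise $D$ contains two sibling clusters. Their score is at least $\Phi(z)$, by (4) and Lemma 1(a). In that case
$$Z_2:=\Phi(z)-F(A,B)\le0 .$$
It suffices to bound the unconditional probabilities of these events for the listed pairs.

### Step 2: one comparison

Fix $z,A,B$. Put
$$\alpha=|A|,\quad\beta=|B|,\quad d=|D|,\quad N=|O_z|,\quad\chi=\frac1\alpha\Big(\frac1d+\frac1\beta\Big),\quad\Psi(y)=\frac{2(y+d/2)^2}{\chi\,(y+d)} .$$
The function $\Psi$ is increasing for $y\ge0$. We show that, uniformly,
$$\Pr[Z_i\le0]\le\exp\big(-(\nu-o(1))\Delta^2\Psi(N)\big)\qquad(i=1,2).\tag{5}$$

*General model.* Lemma 1 gives $\mathbb EZ_i\ge\Delta(N+d/2)$. The variable $Z_1$ is a sum of independent terms, one for each triple in the following table.

| Triples | Number | Length of each term's range |
|---|---|---|
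| $A\times D\times(O_z\setminus B)$ | $\alpha d(N-\beta)$ | $1/(\alpha d)$ |
| $A\times B\times(O_z\setminus B)$ | $\alpha\beta(N-\beta)$ | $1/(\alpha\beta)$ |
| $A\times D\times B$ | $\alpha d\beta$ | $\chi$ |

The squared lengths sum to $\chi(N-\beta)+\chi(d+\beta)=\chi(N+d)$. For $Z_2$ the sum is no larger. Hoeffding's inequality gives (5) with $\nu=1$.

*Homogeneous model.* For $x\in O_z$, put $t_x=h(z,x)$ and $p_x=p(h_z,t_x)\in[\frac13,\frac12]$. Let $\tilde N=3\sum_{x\in O_z}p_x\ge N$.

The contribution of $x\in O_z$ to $\mu(A,B)$ is at most $g(h_z+w,t_x)$. Moreover,
$$p(h_z,t_x)-p(h_z+w,t_x)=\frac w{t_x}\,p_x\,p(h_z+w,t_x)\ge\frac{wp_x}3=3\Delta p_x .$$
As in Lemma 1(c), each $x\in D$ contributes at most $-\Delta/2$. Hence $\mathbb EZ_i\ge\Delta(\tilde N+d/2)$.

An indicator in $Z_1$ with reference leaf $x\in O_z$ has mean at most $p_x$, and so has variance at most $p_x(1-p_x)\le\frac29\cdot3p_x$. One with reference leaf in $D$ has mean at most $\frac13$ and variance at most $\frac29$. The two indicators belonging to a triple in $A\times D\times B$ have covariance at least $-\frac16\ge-\frac29$. Therefore, for $i=1,2$,
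$$\operatorname{Var}Z_i\le\frac29\Big(\frac{\tilde N}{\alpha d}+\frac{\tilde N-\beta+d}{\alpha\beta}+\frac2\alpha\Big)=\frac29\,\chi(\tilde N+d).$$
Each centered term has absolute value at most $\chi$. Bernstein's inequality gives
$$\Pr[Z_i\le0]\le\exp\Big(-\frac{\Delta^2\Psi(\tilde N)}{8/9+4\Delta/3}\Big).$$
This proves (5) with $\nu=9/8$.

### Step 3: the union bound

We have $2/\chi\ge2\alpha d/(d+1)$ and $\alpha+d+N=n$.

If $d\le n/2$, use $(N+d/2)^2\ge N(N+d)$ to get
$$\Psi(N)\ge\frac{2d}{d+1}\,\alpha N\ge\frac{2d(n-d-1)}{d+1}\ge n-4 .$$
The last inequality holds at $d=1$ and $d=n/2$, and hence between them by concavity.

If $d>n/2$, use $N+d/2\ge(N+d)/2$ to get
$$\Psi(N)\ge\frac{d}{2(d+1)}\,\alpha(n-\alpha)\ge\frac{n-4}2 .$$
All nodes $z$ in this second case have $|L_z|>n/2$, so they lie on one path from the root. There are at most $1/w=O(\sqrt n)$ of them.

By (3) and (5), the total probability of the listed events is at most
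$$O(n)\,n^{-(1+\delta)^2+o(1)}+O(\sqrt n)\,n^{-(1+\delta)^2/2+o(1)}=o(1).\qquad∎$$

## 6. Proof of Theorem 4(a)

For an *anchor* leaf $a$ and other leaves $b,x$, define
$$Y_a(b,x)=X_{ab|x}-X_{ax|b}\in[-1,1],\qquad Y_a(b,b)=0 .$$

**Lemma 4.** Let $b,c,x\ne a$, and suppose $h(a,b)\le\min\{h(a,c),h(a,x)\}$. Then $\mathbb E[Y_a(b,x)-Y_a(c,x)]$ is zero if $h(a,b)=h(a,c)$, and is at least $\Delta$ otherwise.

*Proof.* Put $s=h(a,b)$, $s'=h(a,c)$ and $t=h(a,x)$. If $s'\le t$, the expectation is $\frac32(g(s,t)-g(s',t))$. If $s'>t$, it is $\frac32(g(s,t)+g(t,s'))$. It vanishes when $s=s'$. Otherwise $s'-s\ge w(T)$, and (1) bounds it below by $\frac32\lambda(s'-s)\ge\Delta$. ∎

Let $m=\lceil C_1\log n/\Delta^2\rceil$, for a sufficiently large absolute constant $C_1$. Choose $C_0$ so that $4m\le n$. Fix a set $S$ of $4m$ leaves, and let $T|_S$ be the induced tree.

### Finding a balanced clade

For an anchor $a\in S$, start with $R=S\setminus\{a\}$. While $|R|>3m$, give each $b\in R$ the score
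$$\frac1{|R|}\sum_{x\in R}Y_a(b,x),$$
and delete from $R$ all leaves whose score is within $\Delta/2$ of the maximum. At the end, accept $K=S\setminus R$ if $|R|\ge m$.

Suppose every score differs from its mean by less than $\Delta/4$. By Lemma 4, each round then deletes exactly the leaves of $R$ nearest to $a$. So $S\setminus R$ runs through the clades of $T|_S$ containing $a$, and stops at the first one of size at least $m$.

Over all anchors, these correct runs involve at most $n^3$ scores, whose index sets are determined by $T$. Each score has error at least $\Delta/4$ with probability at most $2e^{-3m\Delta^2/32}$. Hence the event $\mathcal G$ that all runs are correct has probability at least $1-1/n$.

On $\mathcal G$, at least half the anchors lead to acceptance. To see this, take the lowest node of $T|_S$ with more than $3m$ leaves. Each child has at most $3m$ leaves, and at most one child has fewer than $m$. So more than $2m$ leaves lie in a clade of size between $m$ and $3m$.

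Try anchors in uniformly random order until one is accepted, and declare failure if none is. Each trial uses at most $(4m)^2$ experiments. The expected cost is at most $2(4m)^2+(4m)^3/n=O(m^2)$. On $\mathcal G$, we obtain a clade $K$ of $T|_S$ with $|K|\ge m$ and $|S\setminus K|\ge m$.

### Inserting leaves

Start with two leaves of $K$. Insert the rest of $K$, and then all other leaves, in a fixed order. Add an extra edge above the root of the current tree. To insert a leaf $z$, we must find the edge $e^*$ to which it attaches. For now, assume that $K$ and the current tree are fixed and correct.

*A test at a node.* Let the node have child leaf sets $A,B$ in the current tree, with $|A|\le|B|$. Pick $a\in A$ and $b\in B$. While inserting leaves of $K$, use $S\setminus K$ as a pool of references. Afterwards, use the already inserted leaves outside $A$. In both cases the pool has at least $m/2$ leaves, and each such leaf $x$ satisfies $h(a,x)\ge h(a,b)$.

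By Lemma 4, the mean of $Y_a(b,x)-Y_a(z,x)$ is

* at most $-\Delta$ if $e^*$ is in the branch towards $A$;
* zero if $e^*$ is in the branch towards $B$;
* at least $\Delta$ if $e^*$ is in the remaining branch.

Averaging over $O(\Delta^{-2})$ references identifies the branch with error probability at most $1/20$.

We use only references that differ from $a,b,z$ and have not appeared in an earlier experiment of this insertion. The error bound then holds conditionally on the history of the insertion. An insertion will make $O(\log n)$ tests, so for large $C_1$ the pool is never exhausted.

*The search.* Give every edge weight 1. In each round, let $W$ be the total weight, and do the following.

1. Choose an edge $e$ such that every branch leaving an endpoint of $e$ away from $e$ has weight at most $W/2$. Such an edge exists: place the weights at edge midpoints, and take an edge containing a weighted centroid.
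2. Test the endpoints of $e$ that have degree three. The answers name either $\{e\}$ or one of these branches. Resolve contradictions arbitrarily.
3. Halve the weight of every edge outside the named set.

Let $\Xi$ be the total weight of the edges other than $e^*$, divided by the weight of $e^*$. A round with correct tests multiplies $\Xi$ by at most $3/4$: either all other edges are halved, or edges other than $e^*$ of total weight at least $W/2$ are halved. Any round multiplies $\Xi$ by at most 2. The conditional expected factor is therefore at most
$$\tfrac9{10}\cdot\tfrac34+\tfrac1{10}\cdot2=\tfrac78 .$$
Initially $\Xi\le2n$. After $O(\log n)$ rounds, Markov's inequality gives $\Xi<1$ with probability at least $1-n^{-2}$. In that case $e^*$ is the heaviest edge, and we attach $z$ there.

### Dependence between stages

Different stages may use the same experiment. To handle this, fix the order of the anchors. The set $K$ obtained on $\mathcal G$ is then determined by $T$. For each leaf, consider the ideal insertion that uses this $K$ and starts from the true induced tree. Each ideal insertion fails with unconditional probability at most $n^{-2}$.

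If $\mathcal G$ holds and no ideal insertion fails, the real run agrees with the ideal one. The failure probability is thus at most $2/n$. The expected number of experiments is $O(m^2+nm)=O(n\log n/\Delta^2)$. ∎

## 7. Lower bounds for the topology

### A family of trees

Put $\ell=\lceil\log_2n\rceil+1$, and suppose $w\le1/(4\ell)$. In the homogeneous model, let $s_0=1-\ell w$. In the general model, let $s_0=3/4$ and use
$$p(s,t)=\tfrac12+\lambda\big(\tfrac34-s\big)\qquad(s<t).$$
For $\lambda\le2/3$, this function takes values in $(\frac13,1]$ and satisfies the assumptions of [1].

Form $k=\lfloor n/3\rfloor$ gadgets $\{a_i,b_i,c_i\}$, each rooted at height $s_0+w$. A bit $\sigma_i$ determines whether $a_ib_i$ or $a_ic_i$ is a sibling pair meeting at height $s_0$. Join the gadgets and the leftover leaves by a binary tree of depth at most $\ell-1$, whose internal nodes at depth $j$ have height $1-jw$. All edges have length at least $w$, and all answer probabilities lie in $[\frac14,\frac12]$.

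The bit $\sigma_i$ affects only the gadget's own triple and the $2(n-3)$ triples $a_ib_ix$ and $a_ic_ix$ with $x$ outside the gadget. These sets of triples are disjoint for different $i$. On each of the latter triples, flipping $\sigma_i$ exchanges the laws
$$\big(\pi,\tfrac{1-\pi}2,\tfrac{1-\pi}2\big)\quad\text{and}\quad\big(\pi',\tfrac{1-\pi'}2,\tfrac{1-\pi'}2\big),$$
where $\pi=p(s_0,h(a_i,x))$ and $\pi'=p(s_0+w,h(a_i,x))$. In both models, $\pi-\pi'=O(\lambda w)$.

### Proof of Theorem 1(b)

Take $w=(1-\delta)w^*$ and independent uniform bits. Let $P_0,P_1$ be the two laws of the experiments affected by bit $i$. The Bayes error for this bit is $e_i=\frac12\sum\min(P_0,P_1)$. By independence, the best probability of recovering all bits is $\prod_i(1-e_i)$.

In the general model, $\pi=\frac12$ and $\pi-\pi'=\lambda w$. In the homogeneous model all internal heights are $1-o(1)$, so $\pi=\frac13+o(1)$ and $\pi-\pi'=(1+o(1))w/9$. In both cases, Taylor expansion gives
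$$\sqrt{\pi\pi'}+\sqrt{(1-\pi)(1-\pi')}=1-(1+o(1))\frac{(\pi-\pi')^2}{8\pi(1-\pi)}=1-(1+o(1))\frac{(1-\delta)^2\log n}{2n}.$$
The affinity $\rho=\sum\sqrt{P_0P_1}$ is multiplicative over independent experiments. The gadget's own triple contributes a factor in $[\frac34,1]$. Hence
$$\rho=n^{-(1-\delta)^2+o(1)} .$$

Let $P_*=\sqrt{P_0P_1}/\rho$ and $V=\log(P_0/P_1)$. Swapping $b_i$ and $c_i$ preserves $P_*$ and negates $V$, so $\mathbb E_*V=0$. Under the product law $P_*$, the variable $V$ is a sum of independent terms. One is $O(1)$, and the other $2(n-3)$ are $O(w)$. Thus
$$\mathbb E_*|V|=O\big(\sqrt{1+nw^2}\big)=O\big(\sqrt{\log n}\big).$$
By Jensen's inequality,
$$2e_i=\rho\,\mathbb E_*e^{-|V|/2}\ge\rho\,e^{-O(\sqrt{\log n})}=n^{-(1-\delta)^2+o(1)},$$
uniformly in $i$. So $\sum_ie_i\to\infty$, and the success probability tends to zero. ∎

### Proof of Theorem 4(b)

We may assume that no experiment is repeated. Let $P_\sigma$ be the law of the algorithm's transcript, and let $\sigma^i$ be $\sigma$ with bit $i$ flipped. Let $N_i$ count the queried triples affected by bit $i$. The chain rule for relative entropy gives
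$$\mathrm{KL}(P_\sigma\|P_{\sigma^i})\le O(1)+O(\lambda^2w^2)\,\mathbb E_\sigma N_i ,$$
where the $O(1)$ accounts for the gadget's own triple.

Put $q_{\sigma,i}=P_{\sigma^i}(\text{the output is }\sigma)$. The same event has probability at least $1/2$ under $P_\sigma$. By data processing,
$$\mathrm{KL}(P_\sigma\|P_{\sigma^i})\ge\tfrac12\log(1/q_{\sigma,i})-\log2 .$$
Under any fixed bit vector, the probabilities of outputting its $k$ neighbours sum to at most 1. So the average of $q_{\sigma,i}$ over $(\sigma,i)$ is at most $1/k$. By Jensen's inequality, the average divergence is at least $\frac12\log k-\log2$.

It follows that the average over $\sigma$ of $\sum_i\mathbb E_\sigma N_i$ is $\Omega(k\log k/(\lambda w)^2)$. Each experiment is counted in at most one $N_i$. ∎

### Proof of Theorem 3(b)

Use $p(s,t)=\frac13+\lambda(1-s)$, and put $w=1/(5\lambda\sqrt M)$. Partition $L$ into sets $A,B,C$ of the given sizes. On each set, fix a balanced tree of height at most $1/2$ with edges of length $\Omega(1/\log n)$.

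In the first tree, join $A$ and $B$ at height $1-w$, and attach $C$ at the root. In the second tree, exchange the roles of $B$ and $C$.

Since $p$ does not depend on $t$, only the $M$ triples in $A\times B\times C$ change their law. On each, the probabilities $\pi=\frac13+\lambda w$ and $\pi'=\frac13-\frac12\lambda w\ge\frac14$ are exchanged. The total relative entropy is
$$M(\pi-\pi')\log(\pi/\pi')\le M(\pi-\pi')^2/\pi'\le9M\lambda^2w^2=\tfrac9{25}.$$
By Pinsker's inequality, the total variation distance is less than $1/2$. So the two success probabilities sum to less than $3/2$. ∎

## 8. Proof of Theorem 5

### Upper bound

We prove a more general statement. Let $g$ be known and satisfy (1). Extend it by $g(s,t)=\lambda(t-s)$ for $s\ge t\ge0$, so that (1) holds for all $0<s\le s'$. Assume that, for some $\kappa\ge0$,
$$g(s+\kappa y,t')\le g(s,t)\qquad\text{whenever }t,t'\in[0,1]\text{ and }|t-t'|\le y.\tag{6}$$
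We show that, with probability at least $1-\zeta$, all heights can be estimated within
$$\frac{(1+\kappa)\,\xi}\lambda,\qquad\text{where }\xi=\sqrt{\frac\Lambda{n-1}} .$$

Condition (6) holds if the extended $g$ is $\kappa\lambda$-Lipschitz in $t$. In the homogeneous model it holds with $\kappa=1$, because $g$ increases in $t$ and $g(s+y,t+y)\le g(s,t)$. This gives the constant 18.

Call a node *heavy* if it has more than $n/2$ leaves, and *light* otherwise. For an inner node $u$ with child clades $A,B$, choose references as follows.

* If $u$ is heavy, let $R_u$ be the leaves that meet $u$ at the root. Here $|A||B|\ge|L_u|-1\ge(n-1)/2$.
* If $u$ is light, let $R_u$ be the leaves that meet $u$ at a heavy node. This set is the complement of a light clade, so $|R_u|\ge n/2$.

Let $\hat f_u$ be the average of $X_{ab|x}$ over $A\times B\times R_u$. Its mean $f_u$ is the average of $g(h_u,t_x)$ over $x\in R_u$, where $t_x=h(u,x)$. Each $\hat f_u$ averages at least $(n-1)/2$ independent terms. Hence $|\hat f_u-f_u|\le\xi$ for all $u$, except with probability at most $2ne^{-\Lambda}\le\zeta$.

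Suppose we have estimates $\hat t_x\in[0,1]$ with $|\hat t_x-t_x|\le y$. Define
$$\psi(s)=\frac1{|R_u|}\sum_{x\in R_u}g(s,\hat t_x),\qquad\hat h_u=\min\big\{1,\ \inf\{s>0:\psi(s)\le\hat f_u\}\big\}.$$
The function $\psi$ is decreasing, so $\hat h_u$ can be found by bisection. By (1) and (6),
$$\psi(h_u+\kappa y+\xi/\lambda)\le f_u-\xi\le\hat f_u .$$
For $0<s<h_u-\kappa y-\xi/\lambda$, we have $g(s,\hat t_x)\ge g(s+\kappa y,t_x)>g(h_u,t_x)+\xi$, and so $\psi(s)>\hat f_u$. Therefore
$$|\hat h_u-h_u|\le\kappa y+\xi/\lambda .$$
Apply this first to the heavy nodes with $y=0$, since the root has height 1. Then apply it to the light nodes with $y=\xi/\lambda$. This proves the bound.

Edge lengths are obtained within twice this error. The concentration event is defined using the true topology, so a union bound combines it with Theorem 1 or 3 on the same data.

### Lower bound

Take $\lfloor n/2\rfloor$ sibling pairs of leaves, and one more leaf if $n$ is odd. Join them by a fixed balanced tree above height $3/4$. Independently and uniformly, give each pair height $\frac12$ or $\frac12+y$, where $y=c\sqrt{\log n/n}$.

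Each choice affects only the $n-2$ triples containing that pair, and changes their probabilities by $O(y)$. For a small constant $c$, the affinity of the two laws is $\rho\ge e^{-O(ny^2)}\ge n^{-1/4}$. By Cauchy–Schwarz, each choice has Bayes error at least $\rho^2/4\ge n^{-1/2}/4$.

All choices are therefore identified with probability $o(1)$. Estimating all heights with error less than $y/2$ would identify them. ∎
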